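\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Cox}{\mathcal R}
\newcommand{\Rees}{\mathcal A}
\newcommand{\Alt}{\mathfrak A}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
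\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Cox rings of resolutions of quotient singularities]{Finite generation of Cox rings of resolutions of $3$-dimensional quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E15, 14C20, 14L30, 14J26}

\begin{abstract}
We determine all quotient singularities $\CC^3/G$ that have a resolution with finitely generated Cox ring. For $G$ without pseudo-reflections, such a resolution exists if and only if $G$ lies outside two infinite series, which consist of scalar extensions of the Hessian group of order $72$ and of the Valentiner group. In particular, it exists whenever $|G|<648$, and this bound is sharp. We also obtain Gorenstein quotient singularities without such a resolution in every dimension $n\geq4$.
\end{abstract}
\maketitle

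\section{Introduction}

A finite group $G\subseteq\GL(n)$ defines the quotient singularity $X_0=\CC^n/G$. Its resolutions reflect the structure of $G$, the model case being the McKay correspondence~\cite{IR}. One way to get hold of a resolution $X\to X_0$ is its \emph{Cox ring}
$$
\Cox(X)\ =\ \bigoplus_{[D]\in\Cl(X)}H^0(X,\OO(D)).
$$
If this ring is finitely generated, then $X$ can be described by finitely many equations and combinatorial data, see~\cite{ADHL}. This paper is about the question for which $G$ there is a resolution with this property.

For $n=2$ the minimal resolution has it, and its Cox ring is known~\cite{FGL,Do}. Projective crepant resolutions have it by~\cite{BCHM}, and they exist for all $G\subseteq\SL(3)$, see~\cite{BKR}. Yamagishi~\cite{Ya} gave an algorithm for the Cox rings of crepant models, and Donten-Bury and Grab~\cite{DG} computed them for the reducible and for some irreducible subgroups of $\SL(3)$. Reducible subgroups of $\GL(3)$ fall under the theory of torus actions of complexity one~\cite{HS,HW}. Donten-Bury and Keicher~\cite{DK} gave an algorithm that proposes and tests a Cox ring for arbitrary $G$. With it, they obtained the Cox ring of a resolution for all non-abelian $G\subseteq\GL(3)$ without pseudo-reflections of order at most $12$, see~\cite[Thm.~4.5]{DK}. We know of no earlier general result for the irreducible groups outside $\SL(3)$, and of no earlier quotient singularity, in any dimension, for which finite generation fails on every resolution.

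Our main result, Theorem~\ref{thm:main}, answers the question for $n=3$. Write $\widetilde H_{72}$ and $\widetilde\Alt_6$ for the preimages in $\SL(3)$ of the primitive subgroups of $\PGL(3)$ of orders $72$ and $360$, and $\mu_N$ for the group of scalar matrices of order $N$. A group without pseudo-reflections admits a resolution with finitely generated Cox ring if and only if it is not conjugate to one of
$$
\widetilde H_{72}\cdot\mu_N,\quad N\equiv9\bmod 12,
\qquad\qquad
\widetilde\Alt_6\cdot\mu_N,\quad N\equiv21,\,57\bmod 60 .
$$
The smallest of these groups has order $648$. For all other groups we construct a projective resolution and prove finite generation; unlike~\cite{DK}, we do not list generators and relations.

The tools are collected in Section~\ref{sec:tools}. We use the scalar action to pass from a resolution to a rational surface, an idea taken from Hausen and S\"u{\ss}~\cite{HS}. We control this surface by gluing the Hilbert basis resolutions of toric threefolds~\cite{AM,BG,Da}. We also give a criterion for a divisor to appear on every resolution. It rests on the monomial valuations of Ito and Reid~\cite{IR} and on the principle, familiar from the Nash problem~\cite{IK}, that minimal valuations are essential.

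In Section~\ref{sec:groups} we determine the surfaces. For irreducible groups outside the two series, the anticanonical class is big, so that a theorem of Testa, V\'arilly-Alvarado and Velasco~\cite{TVV} applies. For the two series we find a genus one fibration of positive Mordell--Weil rank, a classical source of infinite generation, compare~\cite{To}. Section~\ref{sec:main} contains the proof of the theorem. Finally, Section~\ref{sec:higher} draws the consequences in higher dimensions.

\section{Resolutions and surfaces}\label{sec:tools}

\subsection{The setting and Cox rings}
A finite group $G\subseteq\GL(V)$ is \emph{small} if it contains no pseudo-reflection. By the Chevalley--Shephard--Todd theorem, it suffices to consider small groups. For these, the singular locus of $X_0=V/G$ is the image of the points with non-trivial stabilizer. A \emph{resolution} is a proper birational morphism from a smooth variety. We call it \emph{strict} if it is projective and an isomorphism over the smooth locus.

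\begin{construction}\label{con:val}
Put $\ee(\alpha)=\exp(2\pi i\alpha)$. For $g\in G$, choose coordinates with $x_i\circ g=\ee(\alpha_i)x_i$ and $0\le\alpha_i<1$. The $\alpha_i$ are the \emph{angles} of $g$, and $v_g$ is the monomial valuation with $v_g(x_i)=\alpha_i$. If $f\circ g=\ee(\alpha)f$, then $v_g(f)\in\alpha+\ZZ$. Hence $v_g$ does not depend on the coordinates and is integral on invariant rational functions. In the same way, an automorphism $\gamma$ of finite order of a smooth surface germ defines a valuation $w_\gamma$.
\end{construction}

For divisorial valuations $v_1,\ldots,v_m$ on $X_0$ we set
$$
\Rees(v_1,\ldots,v_m)\ :=\ \bigoplus_{a\in\ZZ^m}\{f\in\CC[V]^G;\ v_i(f)\geq a_i\text{ for all }i\}.
$$

\begin{lemma}\label{lem:veronese}
Let $v_1,\ldots,v_m$ be the valuations of the exceptional prime divisors of a resolution $X\to X_0$. Then $\Cox(X)$ is finitely generated if and only if $\Rees(v_1,\ldots,v_m)$ is. In this case the algebra of any subfamily of the $v_i$ is finitely generated.
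\end{lemma}

\begin{proof}
The group $\Cl(X_0)$ is finite and the units on $X_0$ are constant. So the exceptional divisors freely generate a subgroup of finite index in $\Cl(X)$, and the algebras in question are Veronese subalgebras of the domain $\Cox(X)$. Finite generation passes to Veronese subalgebras, and back if the index is finite, see~\cite[Sect.~1.1.2]{ADHL}.
\end{proof}

\subsection{Divisors that appear on every resolution}
Let $1\neq g\in G$ and let $G_0\subseteq G$ be the pointwise stabilizer of the fixed space $V^g$. We call $g$ \emph{minimal} if every $1\ne h\in G_0$ with $v_h\le v_g$ on $\CC[V]^{G_0}$ is conjugate to $g$ in $G_0$.

\begin{lemma}\label{lem:essential}
Let $g$ be minimal, let $W$ be any representation of $G$, and let $v_g$ be the valuation of $g$ acting on $U=V\oplus W$. Then every resolution $X\to U/G$ contains a prime divisor $E$ with $v_g=\ord_E$ on $\CC(X)$.
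\end{lemma}

\begin{proof}
Let $\widetilde X\to U$ be the normalization of $X$ in $\CC(U)$, let $z\in\widetilde X$ be the generic point of the center of $v_g$, and let $I\subseteq G$ be its inertia group. We have $g\in I$, because $g$ preserves $v_g$ and acts trivially on its residue field. We have $I\subseteq G_0$, because $z$ maps to the generic point of $V^g$. Hence $X':=\widetilde X/G_0\to X$ is \'etale at the image $z'$ of $z$, and $X'$ is regular there. On the other hand, $\widetilde X\to X'$ is not \'etale at $z$.

By purity of the branch locus, $z$ lies on a prime divisor $\widetilde E$ whose inertia group in $G_0$ has order $r>1$. Let $E'\subseteq X'$ be its image, and let $h$ be the generator of this group that acts on the conormal direction by $\ee(1/r)$. If a coordinate $x$ of $U$ satisfies $x\circ h=\ee(\alpha)x$ with $0\le\alpha<1$, then $\frac1r\ord_{\widetilde E}(x)\in\alpha+\ZZ_{\ge0}$. Thus $v_h\le\frac1r\ord_{\widetilde E}$ on $\CC[U]$. Moreover, $E'$ has a local equation at $z'$, on which $v_g$ takes a positive integral value. We obtain
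$$
v_h\ \le\ \ord_{E'}\ \le\ v_g\qquad\text{on }\CC[U]^{G_0}.
$$
Restricting to $\CC[V]^{G_0}$ shows that $h$ is conjugate to $g$ in $G_0$. So the three valuations agree and $z'$ is the generic point of $E'$. As $X'\to X$ is \'etale at $z'$, the image $E$ of $E'$ is as wanted.
\end{proof}

\subsection{Cox ring of an equivariant resolution}
From now on, $V=\CC^3$ and $G\ne1$ is small. Let $\mu_N$ be the group of scalars in $G$, and set
$$
\Gamma:=G/\mu_N\subseteq\PGL(3),\qquad S_0:=\PP^2/\Gamma,\qquad L:=\OO_{\PP^2}(-N).
$$
Points of $\PP^2$ are lines in $V$. The group $\Gamma$ acts on the line bundle $L$. So the stabilizer $\Gamma_p$ of a point $p$ acts on the fiber $L_p=p^{\otimes N}$, and it acts faithfully on the tangent space~$T_p$.

We have $\CC(X_0)=\CC(S_0)(t)$ with $t$ homogeneous of degree $N$. Let $D$ be the $\QQ$-divisor on $S_0$ that pulls back to the divisor of $t$ on $\PP^2$. Then
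$$
\CC[V]^G\ =\ \bigoplus_{d\geq0}H^0(S_0,dD)\,t^d ,
$$
where $\QQ$-divisors are rounded down. A \emph{model} is a normal projective surface with a birational morphism to $S_0$. All models are rational.

Let $v$ be a divisorial valuation of $\CC(X_0)$ that is invariant under the scalar action of $\CC^*$. Its restriction to $\CC(S_0)$ is either trivial or a positive multiple of $\ord_F$ for a curve $F$ on some model. We call $F$ the \emph{trace} of $v$. A smooth model $S$ is \emph{sufficient} if there is a $\CC^*$-equivariant strict resolution $X\to X_0$ such that all traces of its exceptional divisors are curves on~$S$.

\begin{proposition}\label{prop:fg}
If $\pi\colon S\to S_0$ is sufficient and $\Cox(S)$ is finitely generated, then so is $\Cox(X)$ for $X$ as above. This applies if $-K_S$ is big.
\end{proposition}

\begin{proof}
Write the exceptional valuations as $v_i(ft^d)=\lambda_i\ord_{F_i}(f)+d\,v_i(t)$ with $\lambda_i\ge0$. The algebra $\Rees(v_1,\ldots,v_m)$ is graded by the pairs $(d,a)$. Its components vanish outside the rational cone given by $d\ge0$ and by $d\,v_i(t)\ge a_i$ for the $i$ with $\lambda_i=0$. On this cone they equal $H^0(S,\mathcal D(d,a))\,t^d$. Here the coefficient of a curve $F$ in $\mathcal D(d,a)$ is the minimum of its coefficient in $d\,\pi^*D$ and of the numbers $(d\,v_i(t)-a_i)/\lambda_i$ with $F_i=F$.

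Subdivide the cone into finitely many regular cones on which $\mathcal D$ is linear. Each gives a multi-section ring of finitely many $\QQ$-divisors on $S$, which is finitely generated since $\Cox(S)$ is. These rings span the algebra, and Lemma~\ref{lem:veronese} applies. Finally, a smooth projective rational surface with big anticanonical class has a finitely generated Cox ring~\cite[Thm.~2.9]{TVV}.
\end{proof}

We compute $-K_S$ as follows. Let $\Theta$ be an effective invariant $\QQ$-divisor on $\PP^2$, and let $\Delta\geq0$ be such that $K_{S_0}+\Delta$ pulls back to $K_{\PP^2}+\Theta$. Define numbers $b_\Theta(F)$ by $K_S+\sum b_\Theta(F)F=\pi^*(K_{S_0}+\Delta)$. Then
\begin{equation}\label{eq:K}
-K_S\ \sim_\QQ\ \sum_F b_\Theta(F)\,F+(3-\deg\Theta)\,H
\end{equation}
with $H$ nef and big. If a monomial valuation $w$ with weights $(\alpha,\beta)$ at a point of $\PP^2$ restricts to $\lambda\ord_F$, then the ramification formula~\cite[proof of Prop.~5.20]{KM} gives
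\begin{equation}\label{eq:b}
\lambda\,(1-b_\Theta(F))\ =\ \alpha+\beta-w(\Theta).
\end{equation}

\subsection{Construction of the resolution}
Let $S_1$ be a model and $D_1$ the pullback of $D$. A curve on $S_1$ is \emph{fractional} if its coefficient in $D_1$ is not an integer.

\begin{definition}
The model $S_1$ is \emph{abelian} if the following hold.
\begin{enumerate}
\item It differs from $S_0$ only over images of points $p$ with $\Gamma_p$ not cyclic.
\item Every fractional curve is smooth.
\item Every germ $(S_1,s)$ has an analytic chart $(\CC^2,0)/A_s$, with $A_s$ a finite diagonal group, such that $D_1$ becomes integral on $\CC^2$.
\end{enumerate}
\end{definition}

Over such a chart, the threefold $Y:=\Spec_{S_1}\bigoplus_{d\ge0}\OO(dD_1)$ is $(\CC^2\times\CC)/A_s$ for a diagonal action. So each $\gamma\in A_s$ has a \emph{triple} of angles $(\alpha,\beta;c)$. Together with $\ZZ^3$ the triples generate a lattice $\Lambda_s$, and $Y$ is locally the toric variety of $\sigma=\QQ_{\geq0}^3$ and $\Lambda_s$. Apart from unit vectors, every irreducible element of the monoid $\sigma\cap\Lambda_s$ is a triple. Where $S_1=S_0$ and $\Gamma_p$ is abelian, we can use the chart $T_p/\Gamma_p$; the triples are then the angles on $T_p\oplus L_p$.

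\begin{proposition}\label{prop:resolve}
Let $S_1$ be an abelian model. A smooth model is sufficient if it contains the exceptional curves of $S_1\to S_0$ and the curves defined by the $w_\gamma$, for all $s\in S_1$ and all $\gamma\in A_s$ with irreducible triple.
\end{proposition}

\begin{proof}
There are projective birational morphisms $Y\to L/\Gamma\to X_0$, since $L/\Gamma$ is the quotient by $G$ of the blow-up of $0\in V$. If $\Gamma_p$ is not cyclic, it is not faithful on $L_p$. Then some $g\neq1$ fixes the line $p$ pointwise, and $p$ maps to the singular locus. Hence $Y\to X_0$ is an isomorphism over the smooth locus. Its exceptional divisors are the zero section, which has no trace, and the preimages of the exceptional curves of $S_1$. It remains to find an equivariant strict resolution of $Y$ that is toric in all charts and uses only irreducible lattice points. Locally this is the procedure of~\cite{AM,BG,Da}; we arrange it so that it glues.

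Consider an irreducible lattice point that is not on an edge of $\sigma$. It defines an invariant divisorial valuation of $\CC(Y)$. If its first two entries are positive, the center lies in the fiber over $s$; this occurs for finitely many $s$. Otherwise, it belongs to the minimal resolution of the transversal surface singularity along a fractional curve in the zero section. As this curve is smooth, the valuation is given by exactly one lattice point in the chart of each of its points. Consequently, an ideal sheaf defined by lower bounds for such valuations is, in every chart, the monomial ideal defined by the same bounds.

\smallskip
\textit{Step 1: the convex hull.}
Let $\psi$ be the homogeneous concave function on $\sigma$ that equals $1$ on the compact faces of the convex hull of $\sigma\cap\Lambda_s\setminus\{0\}$. Non-zero lattice points with $\psi<2$ are irreducible. Let $\ell$ be the linear function that equals $1$ on the primitive generators of $\sigma$; it is the log discrepancy over $Y$. Let $\mathcal V$ be the finite set of valuations given, in some chart, by a lattice point with $\psi=1$ that is not on an edge. For sufficiently divisible $m$, take the normalized blow-up of the ideal
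$$
\{f;\ v(f)\ge m(1-\ell(v))\text{ for all }v\in\mathcal V\}.
$$
In each chart its Newton polyhedron has the support function $m(\psi-\ell)$. So we obtain the fan over the compact faces.

\smallskip
\textit{Step 2: triangulation.}
For each $v\in\mathcal V$ in turn, take the normalized blow-up of the ideal $\{v\geq m\}$ with $m$ sufficiently divisible. In the charts this is the stellar subdivision at $v$, also if $v$ already spans a ray. It makes all cones containing $v$ simplicial. A non-simplicial cone has at least four rays, hence contains some $v\in\mathcal V$. Thus, in the end, each maximal cone is spanned by a triangle in a compact face whose only lattice points are its vertices.

\smallskip
\textit{Step 3: terminal points.}
The remaining singularities are terminal toric quotient singularities. They are isolated and of type $\frac1r(1,a,r-a)$ with $\gcd(a,r)=1$. Such a point has the economic resolution, a sequence of weighted blow-ups whose new rays pass through the points $\frac1r(j,\overline{ja},r-\overline{ja})$ for $0<j<r$, see~\cite[(5.2), (5.7)]{Re}. On these, $\psi=1+j/r<2$.

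\smallskip
All steps are projective and equivariant, and they do not change the smooth locus of $Y$.
\end{proof}

At a smooth point of $S_1$ on at most one fractional curve, we use as a chart the cyclic cover branched along that curve. Such a point imposes no condition in Proposition~\ref{prop:resolve}. The following points are almost as simple.

\begin{construction}\label{con:standard}
We call $p\in\PP^2$ \emph{standard} if $\Gamma_p\subseteq\GL(T_p)$ is as in one of the following cases. In each case we define the \emph{standard modification} of $S_0$ at the image of $p$.
\begin{enumerate}
\item[(a)] $\Gamma_p$ is generated by a reflection of order two. We change nothing.
\item[(b)] $\Gamma_p\subseteq\SL(2)$ is cyclic. We take the minimal resolution.
\item[(c)] $\Gamma_p\subseteq\SL(2)$ is the quaternion group $Q_8$. We take the minimal resolution.
\item[(d)] $\Gamma_p$ is the dihedral reflection group of order $2n$, $n\geq2$. Then $S_0$ has local coordinates $\xi=xy$ and $\eta=x^n+y^n$, and the branch curve is $\eta^2=4\xi^n$. We blow up its double point $\lfloor n/2\rfloor$ times, which makes it smooth.
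\end{enumerate}
In (d), the $j$-th exceptional curve is monomial with weights $(1,j)$ in $(\xi,\eta)$. So its valuation is $w_\gamma$ for the rotation $\gamma$ with angles $(j/n,1-j/n)$. In all cases the exceptional curves satisfy $b_0=0$.
\end{construction}

\begin{lemma}\label{lem:standard}
Near a standard point there is an abelian model for which all curves required in Proposition~\ref{prop:resolve} lie on the standard modification.
\end{lemma}

\begin{proof}
In (a) and (b) take $S_0$; in (b) the $w_\gamma$ are the curves of the minimal resolution. In (c) and (d) take the standard modification. It suffices to see that the fractional curves are smooth and disjoint. In (c), the central curve has the valuation $w_{-1}$. As $-1$ is a commutator, it fixes a semi-invariant local equation of $\dv(t)$. So only the three outer curves can be fractional. In (d), the branch curve has a coefficient in $\frac12\ZZ$ and even order along each exceptional curve. So only its proper transform can be fractional.
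\end{proof}

\section{The surfaces of the irreducible groups}\label{sec:groups}

By Blichfeldt's classification~\cite{Bl}, either $G$ is reducible, or it is conjugate to a group of monomial matrices, or $\Gamma$ is conjugate to one of the primitive groups
$$
H_{36}\subset H_{72}\subset H_{216},\qquad \Alt_5\subset\Alt_6,\qquad \PSL(2,7).
$$
The first three are the semidirect products of $(\ZZ/3\ZZ)^2$ with $\ZZ/4\ZZ$, $Q_8$ and $\SL(2,3)$. We write $\widetilde\Gamma$ for the preimage of $\Gamma$ in $\SL(3)$.

\subsection{Monomial groups}

\begin{proposition}\label{prop:monomial}
If $G$ is monomial, there is a sufficient model with $-K_S$ big.
\end{proposition}

\begin{proof}
Let $T$ be the coordinate triangle. A point off $T$ becomes $[1:1:1]$ after rescaling, and then its stabilizer consists of permutations. So it is standard, and we use Lemma~\ref{lem:standard}. Near $T$ we take $S_1=P'/\Gamma$, where $P'\to\PP^2$ blows up the vertices with non-cyclic stabilizer. Let $T'$ be the reduced total transform of $T$. The pairs $(P',T')$ and $(\PP^2,T)$ are crepant, and the exceptional curves have $b_T=1$.

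The stabilizer of a point of $T'$ is cyclic or preserves each branch of $T'$, so it is abelian. Fractional curves are images of pointwise fixed curves. If two of the latter meet on $T'$ and lie in one $\Gamma$-orbit, the stabilizer of the intersection point contains some $\mu_r\times\mu_r$ with $r>1$. So this point is not a vertex that was left unchanged. At a smooth point of $T'$, exactly one of the two curves is in $T'$. At any other node, exactly one of them is exceptional. Thus they are never in one orbit, the fractional curves are smooth, and $S_1$ is abelian.

Let $\gamma\neq1$ fix a point of $T'$, with angles $(\alpha,\beta)$. We claim that $\alpha+\beta-w_\gamma(T')<1$. At a smooth point of $T'$ this number is one of the angles. At a node it is $0$ if $\gamma$ preserves the branches. If $\gamma$ exchanges them, the angles are $\alpha$ and $\alpha+\frac12$, and $w_\gamma(T')=2\alpha$. This proves the claim. By~\eqref{eq:b} for $(P',T')$, where $\lambda\geq1$, the curve defined by $w_\gamma$ has $b_T>0$.

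So each of the finitely many exceptional curves required in Proposition~\ref{prop:resolve} has $b_0\geq0$ or $b_T>0$. They all have $b_\Theta\ge0$ for $\Theta=(1-\varepsilon)T$ and small $\varepsilon>0$. Let $S$ be a smooth model of minimal Picard number containing them. Its other exceptional curves $Z_j$ are not $(-1)$-curves, so $K_S\cdot Z_j\geq0$. It follows that $\sum b_\Theta(Z_i)Z_i$ has non-positive degree on every $Z_j$, and is therefore effective by the negativity lemma. Now~\eqref{eq:K} shows that $-K_S$ is big.
\end{proof}

\subsection{The Hessian group}\label{subsec:hesse}
Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric polynomials in $x^3,y^3,z^3$. We use Maschke's forms
\begin{gather*}
\Phi_6=\sigma_1^2-12\sigma_2,\qquad \Phi_9=(x^3-y^3)(x^3-z^3)(y^3-z^3),\qquad \Phi_{12}=\sigma_1^4+216\sigma_1\sigma_3,\\
\Phi_{12}'=xyz\,(27\sigma_3-\sigma_1^3),\qquad \Phi_{18}=\sigma_1^6-540\sigma_1^3\sigma_3-5832\sigma_3^2 .
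\end{gather*}
The following facts can be found in~\cite[Sect.~4]{AD}. The group $H_{216}$ is the image of a group of order $648$ generated by pseudo-reflections of order three, with invariant ring $\CC[\Phi_6,\Phi_9,\Phi_{12}]$. (The kernel of the determinant on this group is $\widetilde H_{72}$.) The map $\PP^2\to\PP^2/H_{216}$ ramifies with order two along $V(\Phi_9)$, with order three along $V(\Phi_{12}')$, and along no other curve. Expanding gives
\begin{equation}\label{eq:maschke}
432\,\Phi_9^2=\Phi_6^3-3\Phi_6\Phi_{12}+2\Phi_{18},\qquad 1728\,(\Phi'_{12})^3=\Phi_{18}^2-\Phi_{12}^3 .
\end{equation}

\begin{proposition}\label{prop:hesse}
If $\Gamma=H_{216}$, there is a sufficient model with $-K_S$ big.
\end{proposition}

\begin{proof}
We have $S_0=\PP(1,2,3)$ with coordinates $[s:u:w]=[\Phi_6:\Phi_{12}:\Phi_{18}]$. The branch curves, of orders two and three, are
$$
R_2=V(s^3-3su+2w),\qquad R_3=V(w^2-u^3),\qquad R_2^2=\tfrac32,\quad R_3^2=6 .
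$$
The singular point $[0:0:1]$ lies on neither curve and comes from standard points. The singular point $p_0=[0:1:0]$, of type $\frac12(1,1)$, lies on $R_2$. The curve $R_3$ has a cusp at $p_1=[1:0:0]$. Substituting $u=\tau^2$ and $w=\tau^3$ in the equation of $R_2$ gives $(s-\tau)^2(s+2\tau)$. So the curves are simply tangent at $p_2=[1:1:1]$ and transversal at $p_3=[-2:1:1]$.

We obtain $S$ from the minimal resolution of $S_0$ as follows. Over $p_0$, blow up the intersection of $R_2$ with the exceptional curve. Over $p_1$, blow up three times to get normal crossings. Over $p_2$, blow up twice to separate $R_2$ and $R_3$, producing curves $M_1,M_2$; then blow up $M_2\cap R_3$ and $M_2\cap R_2$, producing $M_3$ and $M_4$. Finally, blow up $p_3$ and then the intersection of the new curve with $R_3$. For $\Theta=\frac13V(\Phi_9)$ we have $\Delta=\frac23(R_2+R_3)$. The curves over $[0:0:1]$ have $b_\Theta=0$, and the others have the following data.
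$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|cc|ccc|cccc|cc}
\hline
 &\multicolumn{2}{c|}{p_0}&\multicolumn{3}{c|}{p_1}&M_1&M_2&M_3&M_4&\multicolumn{2}{c}{p_3}\\
\hline
\text{order of }R_2&\frac12&\frac32&0&0&0&1&2&2&3&1&1\\
\text{order of }R_3&0&0&2&3&6&1&2&3&2&1&2\\
\text{discrepancy over }S_0&0&1&1&2&4&1&2&3&3&1&2\\
b_\Theta&\frac13&0&\frac13&0&0&\frac13&\frac23&\frac13&\frac13&\frac13&0\\
\hline
\end{array}
$$

We check that $S$ is sufficient. Let $S_1\to S_0$ extract $M_3$ and the three curves over $p_1$. The stabilizers belonging to $p_1$ and $p_2$ are not abelian, since the branch locus does not have normal crossings there. By the table, $M_3$ and the last curve over $p_1$ are not fractional. So the fractional curves are smooth and disjoint over $p_1$. At $p_0$ and $p_3$ we have the charts $\frac14(1,2)$ and $\CC^2/(\mu_2\times\mu_3)$, and the exceptional curves defined by their $w_\gamma$ are those in the table.

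At $p_2$, choose local coordinates with $R_3=V(\eta)$ and $R_2=V(\eta-\xi^2)$. Then $S_1$ is the weighted blow-up with weights $(1,3)$, and it separates the two curves. Its singular point has orbifold coordinates $(e,\xi')$ of type $\frac13(1,2)$, where $\xi=e\xi'$ and $\eta=e^3$. It lies on $R_2=V(e-\xi'^2)$. We use the chart $(\sqrt{e-\xi'^2},\xi')$ of type $\frac16(1,4)$. The five non-trivial group elements define the curves $M_1,M_2,R_2,M_2,M_4$. Thus $S_1$ is abelian and Proposition~\ref{prop:resolve} applies.

On $S$, the curves $M_1,M_2,M_3,M_4,R_2,R_3$ have self-intersection numbers $-2$, $-3$, $-1$, $-1$, $-4$, $-5$. The divisor
$$
Z\ =\ 6M_1+12M_2+15M_3+16M_4+4R_2+3R_3
$$
has degree $1$ on $M_2$ and degree $0$ on its other components. So $Z^2>0$ and $Z$ is big. All $b_\Theta$ are non-negative, and they are positive on the components of $Z$. Hence $-K_S$ is big by~\eqref{eq:K}.
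\end{proof}

\subsection{Groups with an invariant sextic}\label{subsec:sextic}
Let $\Gamma$ be one of the other five primitive groups. Its non-trivial elements have orders in $\{2,3,4,5,7\}$, and its involutions are conjugate. There is a $\widetilde\Gamma$-invariant form $\Phi_6$ defining a smooth sextic $C$. This is Maschke's sextic for $H_{36}\subset H_{72}$, Wiman's sextic for $\Alt_5\subset\Alt_6$, and the Hessian of the Klein quartic for $\PSL(2,7)$; see~\cite{AD} and~\cite[Sect.~2]{BDH}.

\begin{lemma}\label{lem:stab}
The branch curve $R$ of $\PP^2\to S_0$ is irreducible, rational and of order two. All points off $C$ are standard. For $p\in C$, the group $\Gamma_p$ is cyclic of some order $n$, with a generator $\gamma_p$ acting as $\frac1n(1,-2)$ in local coordinates $(x,y)$ with $C=V(y)$. The curve $\overline C=C/\Gamma$ is rational, and its branch points have the following orders.
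$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccc}
\hline
\Gamma&H_{36}&\Alt_5&\PSL(2,7)&H_{72}&\Alt_6\\
\hline
n&2,2,4,4&2,2,2,5&2,4,7&4,4,4&2,4,5\\
\hline
\end{array}
$$
For $H_{72}$, the three $\gamma_p$ represent the three non-trivial elements of the abelianization $(\ZZ/2\ZZ)^2$.
\end{lemma}

\begin{proof}
The form $\Phi_6$ is an invariant section of $-2K_{\PP^2}$. For $p\in C$, the group $\Gamma_p$ acts faithfully on $T_pC$, and it fixes $y\,(\partial_x\wedge\partial_y)^2$ in suitable eigencoordinates. This gives the type $\frac1n(1,-2)$. A pointwise fixed line meets $C$, so an element $\gamma\neq1$ fixing a line pointwise is an involution. The claim on $R$ follows. It also follows that only involutions can act on a tangent space by a non-trivial scalar. In particular, $n\neq3$.

For $p\notin C$, all elements of $\Gamma_p$ have determinant $\pm1$ on $T_p$. Those of determinant $-1$ have order $2$ or $4$ and are not the scalars $\pm i$, so they are reflections of order two. By the list of element orders, $\Gamma_p\cap\SL(2)$ is cyclic or $Q_8$. If $\Gamma_p\not\subseteq\SL(2)$, this subgroup is inverted by the reflections, hence abelian. So $p$ is standard.

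The curve $C$ has genus $10$, so $18/|\Gamma|=2g(\overline C)-2+\sum(1-1/n_i)$. Besides the listed ones, the solutions are $(2,2,2,4)$ for $H_{72}$, and $(2,2,2,2,2)$ or genus one with $(2)$ for $H_{36}$. Now the local monodromies add up to zero in the abelianization of $\Gamma$. For $H_{36}$, this is $\ZZ/4\ZZ$ and involutions map to $\overline2$. For $H_{72}$, involutions map to zero and elements of order four do not. This excludes the additional solutions and proves the last claim.
\end{proof}

\begin{construction}\label{con:S}
For $p\in C$, let $\kappa/n$ be the angle of $\gamma_p$ on $L_p$. If $n=4$, then $\kappa$ is odd, since otherwise $\gamma_p^2$ would lift to a pseudo-reflection in $G$. We call $p$ \emph{marked} under the conditions in the following table. Its last column lists, by their weights in $(x,y)$, the chain of curves on the minimal resolution. The bracketed entry is not part of this chain; it arises by blowing up the intersection of its two neighbors.
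$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l}
\hline
n&\text{marked if}&\text{chain}\\
\hline
4&\kappa=3&\overline C,\quad\frac14(1,2),\quad[\frac14(3,2)],\quad R\\
5&\kappa=2,4&\overline C,\quad\frac15(1,3),\quad[\frac15(3,4)],\quad\frac15(2,1)\\
7&\text{always}&\overline C,\quad\frac17(1,5),\quad\frac17(2,3),\quad[\frac17(5,4)],\quad\frac17(3,1)\\
\hline
\end{array}
$$
For $n=2$, the curves $\overline C$ and $R$ meet transversally at a smooth point. Define $S\to S_0$ by the standard modifications off $\overline C$, the minimal resolutions on $\overline C$, and the bracketed blow-ups at the marked points.
\end{construction}

\begin{lemma}\label{lem:B}
The model $S$ is sufficient. Let $B$ be the sum of $\overline C$, $R$ and the unbracketed curves in the chains. Then $-2K_S\sim B$. Each component $F$ of $B$ is smooth and rational, and $F^2=\nu(F)-4$ with $\nu(F):=F\cdot(B-F)$.
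\end{lemma}

\begin{proof}
Take the abelian model that equals $S_0$ near $\overline C$ and is given by Lemma~\ref{lem:standard} elsewhere. The pairs of angles of the non-trivial powers of $\gamma_p$ that are not in the table are $(\frac12,0)$, which defines $R$, and $\frac15(4,2)$, $\frac17(4,6)$, $\frac17(6,2)$, which are multiples of listed ones. At an unmarked point the bracketed curve is not required, as its triple is reducible:
\begin{align*}
\tfrac14(3,2;3)&=\tfrac14(1,2;1)+\tfrac14(2,0;2),\\
\tfrac15(3,4;\overline{3\kappa})&=\tfrac15(1,3;\kappa)+\tfrac15(2,1;\overline{2\kappa})\qquad\text{for }\kappa=0,1,3.
\end{align*}
So $S$ is sufficient. For $\Theta=\frac12C$, formula~\eqref{eq:b} gives $b_\Theta=1-\alpha-\beta/2$ on the chains. Thus $b_\Theta=\frac12$ on the components of $B$, and $b_\Theta=0$ on all other curves. The remaining claims follow from~\eqref{eq:K} and adjunction.
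\end{proof}

\begin{definition}\label{def:exc}
A subgroup of $\GL(3)$ is \emph{exceptional} if it is conjugate to one of the following groups.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{clcc}
\hline
G&\text{condition}&|G|&\text{smallest order}\\
\hline
\widetilde H_{72}\cdot\mu_N&N\equiv9\bmod12&72N&648\\
\widetilde\Alt_6\cdot\mu_N&N\equiv21,\,57\bmod60&360N&7560\\
\hline
\end{array}
$$
\end{definition}

These groups are small: by Lemma~\ref{lem:stab} a pseudo-reflection would have determinant $-1$, whereas $N$ is odd.

\begin{lemma}\label{lem:exc}
Let $\Gamma$ be $H_{72}$ or $\Alt_6$. Then all points of $C$ with $n\geq4$ are marked if and only if $G$ is exceptional.
\end{lemma}

\begin{proof}
The commutator subgroup $[G,G]=[\widetilde\Gamma,\widetilde\Gamma]$ contains $\mu_3$. Indeed, $\widetilde H_{72}$ contains the Heisenberg group of order $27$, and the extension $\widetilde\Alt_6$ does not split. So $N=3k$, and $\det^k$ descends to a character $\chi$ of $\Gamma$. It is trivial if and only if $G=\widetilde\Gamma\cdot\mu_N$. Comparing eigenvalues, we see that $\gamma\in\Gamma_p$ acts on $L_p$ by
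\begin{equation}\label{eq:L}
\chi(\gamma)\,\det(\gamma|T_p)^{-k}.
\end{equation}
Hence $\ee(\kappa/n)=\chi(\gamma_p)\,\ee(k/n)$. For $\Alt_6$ we have $\chi=1$, and the conditions read $k\equiv3\bmod4$ and $k\equiv2,4\bmod5$, that is, $k\equiv7,19\bmod20$. For $H_{72}$, a non-trivial character takes both values $\pm1$ on the three $\gamma_p$. So $\kappa=3$ holds at all three points if and only if $\chi=1$ and $k\equiv3\bmod4$.
\end{proof}

\begin{proposition}\label{prop:sextic}
Let $S$ be as in Construction~\ref{con:S}.
\begin{enumerate}
\item If $G$ is not exceptional, then $-K_S$ is big.
\item If $G$ is exceptional, there is a genus one fibration $S\to\PP^1$ that contracts $B$ and every curve disjoint from $B$. The Picard group of its generic fiber has rank at least two.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1) it suffices to find an effective divisor of positive square supported on $B$. The number $\nu(\overline C)$ is the number of branch points in Lemma~\ref{lem:stab}. If it is four, then $\overline C^2=0$, and $(m\overline C+R)^2>0$ for large $m$. If it is three, then $\overline C^2=-1$, and $\overline C$ meets three distinct components $B_1,B_2,B_3$. For $Z=3\overline C+B_1+B_2+B_3$ we have
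$$
Z\cdot\overline C=0,\qquad Z\cdot B_i\ \geq\ \nu(B_i)-1\ \geq\ 0 .
$$
A point with $n=7$, or an unmarked point with $n\geq4$, gives some $\nu(B_i)\geq2$ and thus $Z^2>0$. By Lemma~\ref{lem:exc}, this proves (1).

Now let $G$ be exceptional. Then $B_1,B_2,B_3$ are disjoint $(-3)$-curves. The divisor $B$ has exactly one further component $B_4$, a $(-4)$-curve disjoint from the others. It is $R$ for $H_{72}$, and the curve $\frac15(2,1)$ for $\Alt_6$. Hence $K_S^2=B^2/4=-2$. Contracting $\overline C$ gives a smooth surface $S'$ with $K_{S'}^2=-1$. The image $Z'$ of $Z$ consists of three concurrent $(-2)$-curves, and
$$
-2K_{S'}\sim Z'+B_4,\qquad Z'^2=K_{S'}\cdot Z'=0 .
$$
By Riemann--Roch there is a divisor $M\in|K_{S'}+Z'|$, and then $2M+B_4\sim Z'$. So $Z'$ moves. Its non-zero proper subdivisors have negative square, so $|Z'|$ has no fixed part and hence no base points. As $Z'$ is reduced and connected, it is a fiber, of Kodaira type $IV$, of a genus one fibration over $\PP^1$. The induced fibration of $S$ has the fiber $Z$ and contracts the curves named in (2).

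Since $K_{S'}^2=-1$, the surface $S'$ is the blow-up at one point of a relatively minimal fibration $S''$. From $K_{S'}\cdot B_4=2$ we see that the image of $B_4$ has a double point there. So $S''$ has an irreducible singular fiber. Let $m_v$ and $e_v$ denote the numbers of components and the Euler numbers of the singular fibers of $S''$. Then $\sum e_v=12$, and the Picard group of the generic fiber has rank $9-\sum(m_v-1)$.

Suppose that this rank is one. (One could now also appeal to the classification in~\cite{MP}.) Then $\sum(e_v-m_v+1)=4$. Each summand is $1$ for a fiber of type $I_n$, possibly multiple, and $2$ otherwise. The two known fibers contribute at least $3$, and their Euler numbers add up to at most $6$. So the singular fibers are exactly $IV$, $I_1$ and $I_7$. Let $\phi\in\Pic(S'')$ be the primitive class proportional to a fiber. The lattice $\phi^\perp/\ZZ\phi$ is unimodular of rank $8$, and it contains the root lattice $\mathsf A_2\oplus\mathsf A_6$ with finite index. This is impossible, because the discriminant $21$ is not a square.
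\end{proof}

\section{Resolutions of $3$-dimensional quotient singularities}\label{sec:main}

It remains to see that, for an exceptional group, no resolution can avoid the curves that produce the fibration.

\begin{proposition}\label{prop:minimal}
Let $G$ be exceptional. Let $F\subseteq S$ be a bracketed curve or an exceptional curve over a point with dihedral stabilizer. Then there is a minimal $g\in G$ such that $v_g=\ord_F$ on $\CC(S_0)$.
\end{proposition}

\begin{proof}
For $h\in G$ with angles $\alpha_1\le\alpha_2\le\alpha_3$, let $q\in\PP^2$ be an eigenline for $\alpha_1$, and put $c(h):=N\alpha_1$. The image of $h$ in $\Gamma_q$ acts on $L_q$ by $\ee(c(h))$. Its valuation $w_h$ at $q$ has weights $(\alpha_2-\alpha_1,\alpha_3-\alpha_1)$. For a form $f$ we have
\begin{equation}\label{eq:v}
v_h(f)\ =\ \deg(f)\,\frac{c(h)}N+w_h(f),
\end{equation}
where $f$ is dehomogenized near $q$ on the right. Recall that $\chi=1$ and $k$ is odd in~\eqref{eq:L}.

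\smallskip
\emph{Case of a dihedral point $p$.}
By~\eqref{eq:L}, the elements of $\Gamma_p$ acting trivially on $L_p$ are the rotations. So the pointwise stabilizer $G_0$ of the line $p$ is of type $\frac1n(0,1,-1)$. By Construction~\ref{con:standard}, the curve $F$ is defined by $v_g$ for some $1\neq g\in G_0$. If $1\neq h\in G_0$ and $v_h\le v_g$ on the invariants $x^n$ and $y^n$, then $h=g$, since the angles of both add up to $1$. So $g$ is minimal.

\smallskip
\emph{Case of a marked point $p$.}
The curve $F$ is defined by $\gamma_p^3$. Let $c$ be the angle of $\gamma_p^3$ on $L_p$, and let $g\in G$ be its lift with eigenvalue $\ee(c/N)$ on $p$. The possibilities are as follows.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{cccclcl}
\hline
\Gamma&n&\kappa&c&\ N&\Psi&v_g(\Psi)\\
\hline
H_{72}&4&3&\frac14&\geq9&\Phi_{12}&\le\frac13\\
\Alt_6&4&3&\frac14&\geq21&\Phi_{12}&\le\frac17\\
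\Alt_6&5&2&\frac15&\geq21&\Phi_{30}&\le\frac27\\
\Alt_6&5&4&\frac25&\geq57&\Phi_{30}&\le\frac4{19}\\
\hline
\end{array}
$$
As $c/N<\frac15$, this is the smallest angle of $g$. Hence $c(g)=c$ and $v_g$ restricts to $\ord_F$. Moreover, $V^g=0$, so $G_0=G$.

In the table, $\Psi$ is a $\widetilde\Gamma$-invariant form with $\Psi(p)\neq0$. For $H_{72}$ it is Maschke's form; it does not vanish at $p$ because $\Phi_6$ and $\Phi_9$ do. For $\Alt_6$ there are invariants $\Phi_{12}$ and $\Phi_{30}$ of degrees $12$ and $30$. They cut out on $C$ the orbit of $72$ points with $n=5$ and the orbit of $90$ points with $n=4$, respectively~\cite[Sect.~2.5]{BDH}. By B\'ezout's theorem, the first intersection is transversal.

Let $h\neq1$ satisfy $v_h\le v_g$ on $\CC[V]^G$. Taking powers, we get the inequality for all $\widetilde\Gamma$-invariant forms. Applied to $\Psi$, it gives $c(h)\le c<\frac12$. So $h$ is not a scalar. It does not act as a reflection on $T_q$ either, as reflections act on $L_q$ by $-1$. Thus $w_h$ is centered at the point $q$.

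Suppose that $q\notin C$. Choose $a\in\CC$ such that $f=\Psi-a\Phi_6^{j}$ vanishes at $q$, where $6j=\deg\Psi$. Then $f(p)\neq0$. Since $f/\Phi_6^j$ is an invariant rational function vanishing at $q$, we get $v_h(f)\geq1>v_g(\Psi)=v_g(f)$, a contradiction.

So $q\in C$, and $\Gamma_q$ has order $4$ or $5$ and acts faithfully on $L_q$. Therefore $c(h)\in\{\frac15,\frac14,\frac25\}$. If $c(h)<c$, then $\Gamma=\Alt_6$, and each of the three possible cases gives a contradiction.
\begin{itemize}
\item If $(c(h),c)=(\frac15,\frac14)$, then $\Phi_{12}(q)=0$, so $v_h(\Phi_{12})\geq\frac15>v_g(\Phi_{12})$.
\item If $(c(h),c)=(\frac14,\frac25)$, then $\Phi_{30}(q)=0$, so $v_h(\Phi_{30})\geq\frac14>v_g(\Phi_{30})$.
\item If $(c(h),c)=(\frac15,\frac25)$, then $\kappa=4$ and $h$ maps to $\gamma_q^4$. By transversality, $\Phi_{12}$ can serve as the coordinate $x$ at $p$ and at $q$. So
$$
v_h(\Phi_{12})\ \geq\ \tfrac45\ >\ \tfrac35+\tfrac{24}{5\cdot57}\ \geq\ v_g(\Phi_{12}).
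$$
\end{itemize}
Hence $c(h)=c$. By~\eqref{eq:v}, every invariant form vanishing at $q$ now vanishes at $p$. So $q=p$ after conjugating $h$. Then $h$ and $g$ have the same eigenvalue on $p$, and $\Gamma_p$ is faithful on $L_p$. We conclude that $h=g$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G\subseteq\GL(3)$ be a finite small group.
\begin{enumerate}
\item If $G$ is not one of the exceptional groups of Definition~\ref{def:exc}, then $\CC^3/G$ has a projective resolution that is an isomorphism over the smooth locus and has a finitely generated Cox ring.
\item If $G$ is exceptional, then no resolution of $\CC^3/G$, projective or not, has a finitely generated Cox ring. The same holds for $(\CC^3\oplus W)/G$, where $W$ is any representation of~$G$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $G\neq1$.

\smallskip
\emph{Case where $G$ is reducible.}
A two-dimensional torus containing the scalars commutes with $G$. Take a strict resolution that is equivariant for this torus. The traces of its exceptional divisors are invariant under the induced non-trivial $\CC^*$-action on $S_0$. Starting with the minimal resolution of $S_0$ and repeatedly blowing up their centers, we reach a sufficient model that is a rational $\CC^*$-surface. The Cox ring of a smooth projective rational $\CC^*$-surface is finitely generated~\cite{HS}, so Proposition~\ref{prop:fg} applies.

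\smallskip
\emph{Case where $G$ is irreducible and not exceptional.}
Combine Proposition~\ref{prop:fg} with Propositions~\ref{prop:monomial}, \ref{prop:hesse} and~\ref{prop:sextic}.

\smallskip
\emph{Case where $G$ is exceptional.}
Let $F_1,\ldots,F_m$ be the curves of Proposition~\ref{prop:minimal}, and $v_1,\ldots,v_m$ the valuations of the corresponding minimal elements. All other exceptional curves of $S\to S_0$ lie in $B$ or are disjoint from $B$. So they do not meet the generic fiber $\mathcal E$ of the fibration in Proposition~\ref{prop:sextic}.

Suppose that a resolution of $(V\oplus W)/G$ has a finitely generated Cox ring. By Lemmas~\ref{lem:essential} and~\ref{lem:veronese}, the algebra $\Rees(v_1,\ldots,v_m)$ formed for $V\oplus W$ is finitely generated. So is its part of degree zero in $W$, which is the algebra $\Rees$ formed for $V$. Let $D'$ be the proper transform of $D$ on $S$, and consider the linear map
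$$
\delta\colon\QQ\times\QQ^m\to\Pic(\mathcal E)\otimes\QQ,\qquad
(d,a)\mapsto\Bigl[dD'+\sum_i\bigl(d\,v_i(t)-a_i\bigr)F_i\Bigr]\Big|_{\mathcal E}.
$$
We claim that $\delta$ maps the weight cone of $\Rees$ onto the cone generated by the effective divisors of $\mathcal E$. If $ft^d$ is a non-zero element of degree $(d,a)$, then adding $\dv(f)$ makes the displayed divisor effective on $\mathcal E$. Conversely, a closed point of $\mathcal E$ comes from some $F_i$ or from the proper transform of a curve in $S_0$. We obtain $F_i$ from the constant $1$ in degree $(0,-e_i)$. For a curve in $S_0$, take an invariant form $ft^d$ that vanishes exactly on its preimage, and put $a_i=v_i(ft^d)$. This gives a positive multiple of the proper transform and proves the claim.

Thus the effective cone of $\mathcal E$ is finitely generated. By Riemann--Roch, it consists of zero and all classes of positive degree. Since $\Pic(\mathcal E)$ has rank at least two, this cone is not closed, a contradiction.
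\end{proof}

\begin{corollary}
For every finite $G\subseteq\GL(3)$ with $|G|<648$, the quotient $\CC^3/G$ has a strict resolution with finitely generated Cox ring. The bound is sharp.
\end{corollary}

\begin{proof}
Dividing by the subgroup generated by the pseudo-reflections replaces $G$ with a small group whose order is not larger. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{example}
The exceptional group of order $648$ is $\widetilde H_{72}\cdot\mu_9$. With $\omega=\ee(1/3)$ and $U=\diag(1,1,\omega)$, it is generated by $\ee(1/9)\cdot\mathrm{id}$ and
$$
\begin{bmatrix}1&0&0\\0&\omega&0\\0&0&\omega^2\end{bmatrix},\qquad
J=\frac1{\omega-\omega^2}\begin{bmatrix}1&1&1\\1&\omega&\omega^2\\1&\omega^2&\omega\end{bmatrix},\qquad
UJU^{-1}.
$$
The marked points give three conjugacy classes of minimal elements, with angles $\frac1{36}(1,19,28)$. The fibration is given by the function $\tau=432\,\Phi_9^2/\Phi_6^3-1$. By~\eqref{eq:maschke}, its generic fiber is the plane cubic
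$$
1728\,y^3\ =\ \tfrac14(3u+\tau)^2-u^3,\qquad u=\Phi_{12}/\Phi_6^2,\quad y=\Phi_{12}'/\Phi_6^2 .
$$
The three classes correspond to its three points at infinity.
\qed
\end{example}

\begin{remark}
The output of~\cite[Alg.~2.8]{DK} is a finitely generated algebra. So, for an exceptional group, its verification step must fail for every presentation of $\Cox(X_0)$ and every toric ambient modification.
\end{remark}

\section{Examples in higher dimensions}\label{sec:higher}

The freedom to add a representation $W$ in Theorem~\ref{thm:main} determines the dimensions in which a resolution with finitely generated Cox ring always exists.

\begin{corollary}
Let $n\geq1$.
\begin{enumerate}
\item All quotients $\CC^n/G$ by finite groups $G\subseteq\GL(n)$ have a resolution with finitely generated Cox ring if and only if $n\le2$.
\item All quotients $\CC^n/G$ by finite groups $G\subseteq\SL(n)$ have such a resolution if and only if $n\le3$.
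\item In each even dimension $n\ge6$ there is a symplectic quotient singularity without such a resolution.
\end{enumerate}
All counterexamples can be chosen with $G$ solvable of order $648$.
\end{corollary}

\begin{proof}
The case $n=1$ is trivial, and for $n=2$ the minimal resolution works~\cite{Do}. Subgroups of $\SL(3)$ are small and not exceptional. For the counterexamples, take $G=\widetilde H_{72}\cdot\mu_9$ and apply Theorem~\ref{thm:main} with $W=\CC^{n-3}$, $W=\det^{-1}\oplus\,\CC^{n-4}$ and $W=V^*\oplus\CC^{n-6}$, respectively. Here $G$ acts trivially on the summands $\CC^{j}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} S.~Aguzzoli and D.~Mundici. An algorithmic desingularization of $3$-dimensional toric varieties. \emph{Tohoku Math. J.} 46 (1994), 557--572.

\bibitem{AD} M.~Artebani and I.~Dolgachev. The Hesse pencil of plane cubic curves. \emph{Enseign. Math.} 55 (2009), 235--273.

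\bibitem{ADHL} I.~Arzhantsev, U.~Derenthal, J.~Hausen and A.~Laface. \emph{Cox rings}. Cambridge University Press, 2015.

\bibitem{BDH} Th.~Bauer, S.~Di Rocco, B.~Harbourne, J.~Huizenga, A.~Seceleanu and T.~Szemberg. Negative curves on symmetric blowups of the projective plane, resurgences and Waldschmidt constants. arXiv:1609.08648.

\bibitem{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan. Existence of minimal models for varieties of log general type. \emph{J. Amer. Math. Soc.} 23 (2010), 405--468.

\bibitem{Bl} H.~F.~Blichfeldt. \emph{Finite collineation groups}. University of Chicago Press, 1917.

\bibitem{BG} C.~Bouvier and G.~Gonzalez-Sprinberg. Syst\`eme g\'en\'erateur minimal, diviseurs essentiels et $G$-d\'esingularisations de vari\'et\'es toriques. \emph{Tohoku Math. J.} 47 (1995), 125--149.

\bibitem{BKR} T.~Bridgeland, A.~King and M.~Reid. The McKay correspondence as an equivalence of derived categories. \emph{J. Amer. Math. Soc.} 14 (2001), 535--554.

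\bibitem{Da} D.~I.~Dais. Resolving $3$-dimensional toric singularities. \emph{S\'emin. Congr.} 6 (2002), 155--186.

\bibitem{Do} M.~Donten-Bury. Cox rings of minimal resolutions of surface quotient singularities. arXiv:1301.2633.

\bibitem{DG} M.~Donten-Bury and M.~Grab. Crepant resolutions of $3$-dimensional quotient singularities via Cox rings. arXiv:1701.09149.

\bibitem{DK} M.~Donten-Bury and S.~Keicher. Computing resolutions of quotient singularities. arXiv:1603.00071.

\bibitem{FGL} L.~Facchini, V.~Gonz\'alez-Alonso and M.~Laso\'n. Cox rings of du Val singularities. \emph{Matematiche (Catania)} 66 (2011), 115--136.

\bibitem{HS} J.~Hausen and H.~S\"u{\ss}. The Cox ring of an algebraic variety with torus action. \emph{Adv. Math.} 225 (2010), 977--1012.

\bibitem{HW} J.~Hausen and M.~Wrobel. Non-complete rational $T$-varieties of complexity one. arXiv:1512.08930.

\bibitem{IK} S.~Ishii and J.~Koll\'ar. The Nash problem on arc families of singularities. \emph{Duke Math. J.} 120 (2003), 601--620.

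\bibitem{IR} Y.~Ito and M.~Reid. The McKay correspondence for finite subgroups of $\SL(3,\CC)$. In \emph{Higher-dimensional complex varieties (Trento, 1994)}, 221--240. de Gruyter, 1996.

\bibitem{KM} J.~Koll\'ar and S.~Mori. \emph{Birational geometry of algebraic varieties}. Cambridge University Press, 1998.

\bibitem{MP} R.~Miranda and U.~Persson. On extremal rational elliptic surfaces. \emph{Math. Z.} 193 (1986), 537--558.

\bibitem{Re} M.~Reid. Young person's guide to canonical singularities. In \emph{Algebraic geometry, Bowdoin 1985}, Proc. Sympos. Pure Math. 46, 345--414. Amer. Math. Soc., 1987.

\bibitem{TVV} D.~Testa, A.~V\'arilly-Alvarado and M.~Velasco. Big rational surfaces. arXiv:0901.1094.

\bibitem{To} B.~Totaro. Hilbert's 14th problem over finite fields and a conjecture on the cone of curves. \emph{Compos. Math.} 144 (2008), 1176--1198.

\bibitem{Ya} R.~Yamagishi. On smoothness of minimal models of quotient singularities by finite subgroups of $\SL_n(\CC)$. arXiv:1602.01572.

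\end{thebibliography}

\end{document}
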